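\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cantor}{\mathfrak{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vn}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bim}{\mathsf{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ad}{\mathrm{ad}}
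\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}

\title{W$^*$-Rigidity of Loop Groups constructed using Jones' Technology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From the diagonal embedding of a group $\Gamma$, Jones' technology produces a split extension $G(\Gamma)=C(\cantor,\Gamma)\rtimes V$ of Thompson's group $V$ by a discrete loop group. Brothier showed that this group remembers $\Gamma$.

We prove that its von Neumann algebra already does. If $\Gamma$ and $\wt\Gamma$ are finitely generated icc groups, amenable or not, then the $\mathrm{II}_1$ factors of $G(\Gamma)$ and $G(\wt\Gamma)$ are stably isomorphic if and only if $\Gamma\cong\wt\Gamma$. Moreover, on each of the finite powers of $\Gamma$ that make up the loop group, an isomorphism of these factors is given by one fixed group isomorphism, up to unitary conjugacy.

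We also show that unrestricted wreath products by $V$ have no exotic automorphisms, answering a question of De Nicola Larsen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
This article concerns the von Neumann algebras of groups built with Jones' technology. Jones found this method of constructing actions of Thompson's groups while working on subfactors and conformal field theory \cite{jones}. In the category of groups, it turns a group morphism $\alpha:\Gamma\to\Gamma\times\Gamma$ into an action of Thompson's group $V$ on a direct limit $K(\alpha)$ of powers of $\Gamma$, and hence into a group $K(\alpha)\rtimes V$.

The most basic input is the diagonal embedding $g\mapsto(g,g)$. The limit is then the \emph{discrete loop group} $K(\Gamma):=C(\cantor,\Gamma)$ of locally constant maps from the Cantor space to $\Gamma$, and we write
\[
G(\Gamma):=C(\cantor,\Gamma)\rtimes V.
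\]
These groups go back to Thompson \cite{thompson} and are also called labelled Thompson groups \cite{wwzz}. They belong to the frameworks of Tanushevski \cite{tan} and Witzel--Zaremsky \cite{wz}, and contain the symmetry groups of the gauge theories of Brothier--Stottmeister \cite{bs}.

Groups coming from Jones' technology are algebraically rigid. Brothier described the isomorphisms between them in the cases of wreath products \cite{broI} and loop groups \cite{broII}. In particular, $G(\Gamma)\cong G(\wt\Gamma)$ forces $\Gamma\cong\wt\Gamma$. De Nicola Larsen \cite{dnl} then proved a structure theorem for isomorphisms that covers every input $\alpha$. These arguments begin by recognising $K(\alpha)$ among the normal subgroups, and continue with Rubin's reconstruction theorem.

We ask whether this rigidity survives the passage from a group $G$ to its von Neumann algebra $\vn(G)$, where neither step is available. In general this passage loses a great deal. Recall that a non-trivial group is \emph{icc} if its non-trivial conjugacy classes are infinite, or equivalently if its von Neumann algebra is a $\mathrm{II}_1$ factor. By Connes' theorem, all countable amenable icc groups give the same factor \cite{connes}. Recent preprints show that the non-abelian free groups also give a single factor \cite{openai}, and that icc groups with property (T) need not be determined by their factors \cite{zhou}.

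\subsection{Main results}
Our first result says that nothing is lost if Jones' technology is applied first. Two $\mathrm{II}_1$ factors are \emph{stably isomorphic} if they are corners of a common $\mathrm{II}_1$ factor.

\begin{theoremA}\label{thm:A}
Let $\Gamma$ and $\wt\Gamma$ be finitely generated icc groups. Then the $\mathrm{II}_1$ factors $\vn(G(\Gamma))$ and $\vn(G(\wt\Gamma))$ are stably isomorphic if and only if $\Gamma\cong\wt\Gamma$.
\end{theoremA}

There is no assumption of non-amenability, negative curvature or property (T). If $\Gamma$ is amenable, then $\vn(G(\Gamma))$ is a crossed product of the hyperfinite $\mathrm{II}_1$ factor by $V$, and it still determines $\Gamma$. For instance, the soluble Baumslag--Solitar groups $\mathrm{BS}(1,n)$ with $n\geq2$ give pairwise non-isomorphic factors, as do the free groups of finite rank $n\geq 2$.

We also describe the isomorphisms themselves. Given a finite partition $\cP$ of $\cantor$ into clopen sets, let $K_\cP\cong\Gamma^{\cP}$ be the group of maps that are constant on each block. The loop group is the union of these subgroups. We write $u_g$ for the canonical unitaries of a group von Neumann algebra.

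\begin{theoremA}\label{thm:B}
Let $\Gamma$ and $\wt\Gamma$ be finitely generated icc groups, and let $\theta:\vn(G(\Gamma))\to\vn(G(\wt\Gamma))$ be a $*$-isomorphism. Then there is a group isomorphism $\gamma:\Gamma\to\wt\Gamma$, unique up to inner automorphisms, with the following property. For every partition $\cP$ there is a unitary $w\in\vn(G(\wt\Gamma))$ such that
\[
w\,\theta(u_a)\,w^*=u_{\gamma\circ a}\quad\text{for all }a\in K_\cP.
\]
\end{theoremA}

This is a von Neumann algebraic counterpart of the structure theorems in \cite{broII,dnl}. Those theorems also involve a homeomorphism of $\cantor$. It does not appear here, because its effect on a fixed partition is also achieved by an element of $V$, which can be absorbed into $w$.

Wu, Wu, Zhao and Zhou showed that $G(\Gamma)$ is of type $\mathrm F_n$ exactly when $\Gamma$ is \cite{wwzz}. So the isomorphism relation for finitely generated groups can be encoded in group factors while keeping all finiteness properties.

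\begin{corollaryA}\label{cor:C}
\leavevmode
\begin{enumerate}
\item Two non-trivial finitely generated groups $H,\wt H$ are isomorphic if and only if $\vn(G(H*\ZZ))\cong\vn(G(\wt H*\ZZ))$. If $H$ is of type $\mathrm F_n$, then so is $G(H*\ZZ)$.
\item If $\Gamma$ is finitely generated and icc, then $\Out(\Gamma)$ is a retract of $\Out(\vn(G(\Gamma)))$.
\end{enumerate}
\end{corollaryA}

The idea behind these results is as follows. A group $\Gamma$ is determined by $\vn(\Gamma)$ together with the comultiplication $u_g\mapsto u_g\otimes u_g$. Jones' technology turns this map into an inclusion of subfactors of $\vn(G(\Gamma))$, obtained by splitting blocks of a partition. We show in three steps that these inclusions can be recognised.

First, the pair $(G(\Gamma),K_\cP)$ has relative property (T) for every finitely generated $\Gamma$. This locates the subfactors $\vn(K_\cP)$ up to intertwining. Second, the relative commutant of $\vn(K_\cP)$ is a tensor power of $\vn(V)$. A Galois correspondence for these commutants upgrades intertwining to conjugacy up to amplification. Third, we show that the resulting isomorphisms respect the comultiplication and, approximately, the tensor factors. This forces them to come from groups.

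\subsection{Other results on group von Neumann algebras}
Bashwinger and Zaremsky \cite{bz} gave conditions under which a group coming from a cloning system yields a factor, or a McDuff factor. Brothier proved the Haagerup property for wreath products by $V$ of groups with that property \cite{broH}. To our knowledge, the factors $\vn(G(\Gamma))$ have not been classified before.

Ioana, Popa and Vaes \cite{ipv} constructed the first \emph{W$^*$-superrigid} groups, which are determined by their factors among all groups. Examples with property (T) were found by Chifan, Ioana, Osin and Sun \cite{cios}. The construction in \cite{ipv} also encodes a given non-amenable group $\Gamma$ in a factor. It uses Bernoulli actions, and the resulting groups retract onto a wreath product $\Gamma\wr S$ with $S$ infinite, so they are not finitely presented. W$^*$-superrigidity is a stronger conclusion than ours, and we do not claim it for $G(\Gamma)$.

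We use several existing ideas. Playing relative property (T) against a Haagerup-type deformation is due to Popa \cite{popaHT}, and our deformation is a labelled version of Farley's cocycle for $V$ \cite{farley}. The use of comultiplications and heights comes from \cite{ipv}, and we apply a theorem of Krogager and Vaes \cite{kv} about heights. Our proof of relative property (T) exploits the fact that one clopen set is equivalent under $V$ to a disjoint union of two. This fact also lies behind the character rigidity of $V$ proved by Dudko and Medynets \cite{dm}.

\subsection{Loop groups vs.\ wreath products}
The morphism $g\mapsto(g,e)$ gives the wreath product $\oplus_{\QQ_2}\Gamma\rtimes V$ over the dyadic rationals. As a group, it also remembers $\Gamma$ \cite{broI}. However, its von Neumann algebra depends only on the tracial algebra $\vn(\Gamma)$, so the analogue of Theorem \ref{thm:A} fails. In particular, Theorem \ref{thm:A} cannot hold in the full generality of \cite{dnl}. We leave open the cases of finite $\Gamma$ and of loop groups twisted by automorphisms.

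For the unrestricted wreath product $\prod_{\QQ_2}\Gamma\rtimes V$, one algebraic question remained. The automorphism group is computed in \cite{dnl} up to a factor $A_5$ of exotic automorphisms, and \cite[Questions 1.1 and 1.2]{dnl} ask whether this factor is non-trivial for $\Gamma=\ZZ/2\ZZ$. We show by a short independent argument that it is trivial for every $\Gamma$.

\subsection{Plan of the article}
Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:rigid} we prove relative property (T) and construct the deformation. Section \ref{sec:bimodules} describes the bimodules and intermediate subfactors attached to the algebras $\vn(K_\cP)$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:iso}. Section \ref{sec:wreath} deals with unrestricted wreath products.

\section{Preliminaries}\label{sec:prelim}
\subsection{Thompson's group and loop groups}
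Let $\cantor:=\{0,1\}^{\mathbb N}$. For a finite word $u$, the set $\cantor_u$ of sequences with prefix $u$ is a \emph{standard dyadic interval}, or sdi. Thompson's group $V$ consists of the homeomorphisms of $\cantor$ that are locally given by prefix replacements $ux\mapsto u'x$. It is infinite and simple \cite{cfp}.

A \emph{partition} always means a finite partition of $\cantor$ into non-empty clopen sets. For a non-empty clopen set $U$, let $V_U$ be the subgroup of $V$ that fixes $\cantor\setminus U$ pointwise. For a partition $\cP$, put $V_\cP:=\prod_{U\in\cP}V_U$. We use the following standard facts.
\begin{itemize}
\item[(V1)] If $(U_1,\dots,U_k)$ and $(U_1',\dots,U_k')$ are ordered partitions, then some $v\in V$ maps each $U_i$ onto $U_i'$. It can be taken to be the identity on every block with $U_i=U_i'$.
\item[(V2)] The group $V_U$ is isomorphic to $V$ and acts minimally on $U$. An element of $V$ that commutes with $V_U$ fixes $U$ pointwise.
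\item[(V3)] If $U\cap U'\neq\emptyset$, then $V_U$ and $V_{U'}$ generate $V_{U\cup U'}$.
\end{itemize}
For (V3), note that by simplicity $V_{U\cup U'}$ is generated by transpositions $(I\,J)$ of arbitrarily small disjoint sdis. We then write $(I\,J)=(I\,E)(J\,E)(I\,E)$, where $E\subseteq U\cap U'$ is an sdi disjoint from $I$ and $J$.

\begin{notation}
Given a countable group $\Gamma$, we write $K:=K(\Gamma)$ and $G:=G(\Gamma)$, where $vav^{-1}=a\circ v^{-1}$ for $v\in V$ and $a\in K$. For $g\in\Gamma$, let $g_U\in K$ be the map equal to $g$ on $U$ and to $e$ elsewhere. These maps form a subgroup $\Gamma_U$, and $K_\cP=\prod_{U\in\cP}\Gamma_U$. Objects attached to a second group $\wt\Gamma$ carry a tilde.
\end{notation}

\subsection{Bimodules}
All von Neumann algebras have separable predual, and $\tau$ denotes the normalised trace. We refer to \cite{bisch,js} for the following material.

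Let $A,B$ be $\mathrm{II}_1$ factors and $X$ an $A$-$B$-bimodule. We write $\dim X$ for its dimension as a right $B$-module and $\ov X$ for its conjugate. Connes' tensor product is denoted by $X\otimes_BY$, or by $X\otimes Y$, and $\dim$ is multiplicative under it. Frobenius reciprocity holds for bimodules of finite left and right dimension.

If $0<\dim X<\infty$, then $X$ is isomorphic to
\[
[\psi]:=q(\CC^n\otimes L^2(B))
\]
for some normal unital $*$-morphism $\psi:A\to q\Mat_n(B)q$, and we can take $n=1$ when $\dim X\leq1$. Isomorphism of bimodules corresponds to unitary conjugacy of morphisms, and tensor product to composition. We call $X$ \emph{invertible} if $\psi$ is onto, in which case $\ov X$ is its inverse.

If a finite group $Q$ acts outerly on a $\mathrm{II}_1$ factor $B_1$ with fixed point algebra $B$, then $B$ has index $|Q|$, and
\begin{equation}\label{eq:fixed}
L^2(B_1)\otimes_BL^2(B_1)\cong\bigoplus_{f\in Q}[f],\qquad \End\big({}_BL^2(B_1)_B\big)\cong\CC[Q].
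\end{equation}

\subsection{Intertwining and heights}
Let $N$ be a $\mathrm{II}_1$ factor. By a \emph{subfactor} of $N$ we mean a $\mathrm{II}_1$ subfactor $A$ of a corner $1_AN1_A$, and we put $A^c:=A'\cap1_AN1_A$.

\begin{theorem}[Popa {\cite[Theorem 2.1 and Corollary 2.3]{popa}}]\label{thm:popa}
Let $A,B$ be subfactors of $N$, and let $\mathcal G$ be a group of unitaries generating $A$. The following are equivalent, and we write $A\prec B$ when they hold.
\begin{enumerate}
\item The bimodule $1_AL^2(N)1_B$ has a non-zero sub-bimodule of finite right dimension.
\item No sequence $(u_n)$ in $\mathcal G$ satisfies $\|E_B(x^*u_ny)\|_2\to0$ for all $x,y\in1_AN1_B$.
\item The bimodule $1_AL^2(N)1_B\otimes_B1_BL^2(N)1_A$ has a non-zero $A$-central vector.
\end{enumerate}
\end{theorem}

If $A\prec B$ and $A^c$ is a factor, then $Ap\prec B$ for every non-zero projection $p\in A^c$. So the next statement is a special case of \cite[Lemma 2.5]{vaes}.

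\begin{lemma}[Vaes]\label{lem:vaes}
Let $\Sigma,\Sigma'$ be countable icc groups. Let $A$ be a subfactor of $\vn(\Sigma\times\Sigma')$ such that $A\prec\vn(\Sigma)$ and $A^c$ is a factor. Then for every $\varepsilon>0$ there is a finite set $E\subseteq\Sigma'$ such that the unit ball of $A$ lies within $\|\cdot\|_2$-distance $\varepsilon$ of $\ell^2(\Sigma\times E)$.
\end{lemma}

The \emph{height} of an element $x=\sum_gx(g)u_g$ of a group von Neumann algebra is $h(x):=\max_g|x(g)|$.

\begin{theorem}[Ioana--Popa--Vaes, Krogager--Vaes]\label{thm:height}
Let $\Sigma,\wt\Sigma$ be countable icc groups, and let $\theta:\vn(\Sigma)\to q\vn(\wt\Sigma)q$ be a $*$-isomorphism with $\inf_{g}h(\theta(u_g))>0$. Then $q=1$, and $\theta$ is unitarily conjugate to $u_g\mapsto\chi(g)u_{\delta(g)}$ for a character $\chi:\Sigma\to\mathbb T$ and a group isomorphism $\delta:\Sigma\to\wt\Sigma$.
\end{theorem}

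This is \cite[Theorem 4.1]{kv} applied to the unitaries $\theta(u_g)$. That theorem has two further hypotheses: the conjugation action of these unitaries is weakly mixing, and $q\vn(\wt\Sigma)q\not\prec\vn(C_{\wt\Sigma}(s))$ for $s\neq e$. The first holds because $\Sigma$ is icc, and the second because these centralisers have infinite index.

\section{Rigid subgroups and a deformation}\label{sec:rigid}
Throughout this section, $\Gamma$ is a group with a non-empty finite symmetric generating set $S$.

\subsection{Random walks in commuting representations}
Let $\mu:=\frac12\delta_e+\frac1{2|S|}\sum_{s\in S}\delta_s$, and let $\EE_n$ denote the average over $g\in\Gamma$ with respect to $\mu^{*n}$. The \emph{Laplacian} of a unitary representation $\pi$ of $\Gamma$ is $D:=1-\EE_1\pi(g)$. It satisfies $0\leq D\leq1$, and its kernel is the space of invariant vectors. Since $\EE_n|1-\pi(g)|^2=2(1-(1-D)^n)$, we have
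\begin{equation}\label{eq:onecopy}
\min(1,nD)\leq\EE_n|1-\pi(g)|^2\leq2\min(1,nD).
\end{equation}
Taking $n=1$ shows that $|1-\pi(s)|^2\leq4|S|D$ for every $s\in S\cup\{e\}$.

We need an upper bound of this kind for two representations driven by the same walk. The proof is a martingale decomposition, in the spirit of estimates of Markov type \cite{npss}.

\begin{lemma}\label{lem:twocopies}
Let $\pi_1,\pi_2$ be commuting unitary representations of $\Gamma$, with Laplacians $D_1,D_2$. Put $C:=400|S|$. Then for all $n\geq0$,
\[
\EE_n\big(|1-\pi_1(g)|^2\,|1-\pi_2(g)|^2\big)\leq C\min(1,nD_1)\min(1,nD_2).
\]
\end{lemma}

\begin{proof}
Put $f_i:=\min(1,nD_i)$. For a vector $\eta$, put $X(g):=(\pi_1(g)-1)(\pi_2(g)-1)\eta$. The conditions $nD_i\leq1$ and $nD_i>1$ define four joint spectral subspaces. By the Cauchy--Schwarz inequality, it is enough to prove
\[
\EE_n\|X(g)\|^2\leq100|S|\langle f_1f_2\eta,\eta\rangle
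\]
when $\eta$ belongs to one of them.

If $nD_1>1$ on this subspace, then \eqref{eq:onecopy} gives
\[
\EE_n\|X(g)\|^2\leq4\,\EE_n\|(\pi_2(g)-1)\eta\|^2\leq8\langle f_2\eta,\eta\rangle=8\langle f_1f_2\eta,\eta\rangle.
\]
The case $nD_2>1$ is symmetric.

Suppose now that $nD_1\leq1$ and $nD_2\leq1$ on this subspace, and put $a:=\langle D_1D_2\eta,\eta\rangle^{1/2}$. Let $s_1,\dots,s_n$ be independent with law $\mu$. Writing $h:=s_1\cdots s_{j-1}$, we have $X(hs_j)-X(h)=A_j+B_j+C_j$, where
\begin{align*}
A_j&:=\pi_1(h)(\pi_2(h)-1)(\pi_1(s_j)-1)\eta,\\
B_j&:=\pi_2(h)(\pi_1(h)-1)(\pi_2(s_j)-1)\eta,\\
C_j&:=\pi_1(h)\pi_2(h)(\pi_1(s_j)-1)(\pi_2(s_j)-1)\eta.
\end{align*}
The expectation of $A_j$ given $s_1,\dots,s_{j-1}$ is $A_j':=-\pi_1(h)(\pi_2(h)-1)D_1\eta$. By \eqref{eq:onecopy},
\[
\EE\|A_j\|^2\leq4na^2,\qquad\EE\|A_j'\|^2\leq2n\langle D_1^2D_2\eta,\eta\rangle\leq2a^2,\qquad\EE\|C_j\|^2\leq8|S|a^2.
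\]
The random vectors $A_j-A_j'$ are orthogonal in $L^2$, and $\EE\|A_j-A_j'\|^2\leq\EE\|A_j\|^2$. Hence $\sum_jA_j$ has $L^2$-norm at most $(2+\sqrt2)na$, and the same holds for $\sum_jB_j$. So the $L^2$-norm of $X(s_1\cdots s_n)$ is at most
\[
\big(4+2\sqrt2+\sqrt{8|S|}\big)na\leq10\sqrt{|S|}\,na.
\]
Since $n^2a^2=\langle f_1f_2\eta,\eta\rangle$, this is the required bound.
\end{proof}

\subsection{Relative property (T)}
Let $U_1,U_2$ be disjoint clopen sets. If $g_{U_1}$ and $g_{U_2}$ move a vector only slightly, we expect their squared displacements to add up. On the other hand, $g_{U_1\cup U_2}$ is conjugate to $g_{U_1}$ under $V$. To turn this into a contradiction, we must run the random walk for the right length of time. We read this time from the Laplacians of further copies of $\Gamma$.

\begin{theorem}\label{thm:relT}
Let $\cP$ be a partition. If a sequence of normalised positive definite functions on $G$ converges pointwise to $1$, then it converges uniformly on $K_\cP$.
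\end{theorem}

\begin{proof}
The group $K_\cP$ is contained in a product of finitely many groups $\Gamma_U$ with $U\neq\cantor$, and all such $\Gamma_U$ are conjugate. So it is enough to treat one of them. By Jolissaint's theorem \cite[Theorem 1.2]{jol}, it suffices to show that every unitary representation $(\pi,\cH)$ of $G$ with almost invariant vectors has a non-zero $\Gamma_U$-invariant vector.

Suppose that this fails for $\pi$. Then the Laplacian $D_U$ of $g\mapsto\pi(g_U)$ is injective for every non-empty clopen $U\neq\cantor$. Let $\omega$ be a weak$^*$ limit point of the states on $B(\cH)$ given by a sequence of almost invariant unit vectors. It is invariant under conjugation by $\pi(G)$, and $\omega(D_U)=0$ for all $U$.

Put $\varepsilon:=1/(2C)$, where $C$ is the constant of Lemma \ref{lem:twocopies}, and fix an integer $m\geq8C^2$. Choose pairwise disjoint non-empty clopen sets $W_1,\dots,W_m,U_1,U_2,\dots$. Their Laplacians commute, so we may treat them as functions on their joint spectrum. By (V1), every finite permutation of these sets is realised by an element of $V$. Define
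\[
\lambda:=\max_{1\leq j\leq m}D_{W_j},\qquad\nu:=\lfloor\varepsilon/\lambda\rfloor,\qquad f_i:=\min(1,\nu D_{U_i}).
\]
Since $\lambda$ is injective, the projections $q_n:=\one[\nu=n]$ for $n\geq0$ sum to $1$. Since $q_0\leq\varepsilon^{-1}\sum_jD_{W_j}$, we have $\omega(q_0)=0$.

\textbf{Claim 1:} We have $\omega(f_1)\leq\frac C2\,\omega(f_1f_2)$.

For a bounded map $x:\Gamma\to B(\cH)$ whose values commute with $\lambda$, put
\[
\langle x\rangle:=\omega\Big(\sum_{n\geq0}q_n\,\EE_nx(g)\Big).
\]
This functional is linear, positive and unital. It is invariant under conjugation by $\pi(v)$ whenever $v\in V$ fixes each $W_j$ pointwise.

Write $\pi(g_{U_i})=1-r_i(g)+\sqrt{-1}\,y_i(g)$ with $r_i(g)$ and $y_i(g)$ self-adjoint. Then $r_i(g)=\frac12|1-\pi(g_{U_i})|^2$ and $\|y_i(g)\|\leq1$. By (V1), the value $\langle y_iy_j\rangle$ is the same for all $i\neq j$. Thus for every $l$,
\[
0\leq\big\langle(y_1+\dots+y_l)^2\big\rangle\leq l+l(l-1)\langle y_1y_2\rangle,
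\]
and so $\langle y_1y_2\rangle\geq0$. Next,
\[
\mathrm{Re}\big(1-\pi(g_{U_1\cup U_2})\big)=r_1+r_2-r_1r_2+y_1y_2.
\]
By (V1), each of $U_2$ and $U_1\cup U_2$ is mapped onto $U_1$ by an element of $V$ fixing the $W_j$ pointwise. Applying $\langle\cdot\rangle$ therefore gives $\langle r_1\rangle=2\langle r_1\rangle-\langle r_1r_2\rangle+\langle y_1y_2\rangle$, whence $\langle r_1\rangle\leq\langle r_1r_2\rangle$. Now \eqref{eq:onecopy} gives $\langle r_1\rangle\geq\frac12\omega(f_1)$, and Lemma \ref{lem:twocopies} gives $\langle r_1r_2\rangle\leq\frac C4\omega(f_1f_2)$. This proves the claim.

\textbf{Claim 2:} We have
\[
\omega(f_1)\geq\frac{\varepsilon}{2(m+1)}\quad\text{and}\quad\omega(f_1f_2)\leq2\varepsilon\,\omega(f_1)+\frac2{(m+1)(m+2)}.
\]

At each point of the spectrum, at least one of $D_{U_1},D_{W_1},\dots,D_{W_m}$ is maximal. By symmetry, $\omega(\one[D_{U_1}\geq\lambda])\geq1/(m+1)$. Where $\nu\geq1$ we have $\nu\lambda\geq\varepsilon/2$. Hence $f_1\geq\frac\varepsilon2(\one[D_{U_1}\geq\lambda]-q_0)$, and the first inequality follows.

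Where $D_{U_i}\leq\lambda$ we have $f_i\leq\varepsilon$. Hence
\[
f_1f_2\leq\varepsilon(f_1+f_2)+\one[D_{U_1}>\lambda,\ D_{U_2}>\lambda].
\]
The last projection says that a given pair among $m+2$ Laplacians strictly exceeds all the others. The projections attached to the $\binom{m+2}2$ pairs are orthogonal and conjugate, which gives the second inequality.

Combining the claims and using $C\varepsilon=\frac12$, we obtain
\[
\frac1{4C(m+1)}\leq\omega(f_1)\leq\frac{2C}{(m+1)(m+2)}.
\]
Thus $m+2\leq8C^2$, contrary to the choice of $m$.
\end{proof}

\subsection{Counting carets}
The following lemma adapts Farley's construction \cite{farley}. Let $\mathcal D_n$ be the partition into the sdis $\cantor_u$ with $|u|=n$.

\begin{lemma}\label{lem:length}
There is a conditionally negative definite function $\ell:G\to[0,\infty)$ with the following property: for every $n$, there is a finite set $B_n\subseteq V$ such that $\{g\mid\ell(g)\leq n\}\subseteq B_nK_{\mathcal D_n}$.
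\end{lemma}

\begin{proof}
The group $G$ acts on $\cantor\times\Gamma$ by $va\cdot(x,h)=(vx,a(x)h)$, and this commutes with right multiplication by $\Gamma$. So $G$ acts on the set $\Omega$ of maps $\cantor\to\cantor\times\Gamma$, taken modulo right multiplication by elements of $\Gamma$. For a finite word $u$, let $o_u$ be the class of $x\mapsto(ux,e)$. Let $\Omega_0$ be the set of all the $o_u$.

Fix $g=va$. Then $go_u\in\Omega_0$ exactly when $v$ is a prefix replacement on $\cantor_u$ and $a$ is constant on $\cantor_u$. The words $u$ for which this fails form a finite set that is closed under taking prefixes. Hence
\[
\ell(g):=|g\Omega_0\,\triangle\,\Omega_0|=\|\one_{g\Omega_0}-\one_{\Omega_0}\|^2_{\ell^2(\Omega)}
\]
is finite. As the squared norm of a cocycle, $\ell$ is conditionally negative definite.

If $\ell(g)\leq n$, then no word of length $n$ fails, since such a word has $n+1$ prefixes. So $a\in K_{\mathcal D_n}$, and $v$ is a prefix replacement on every block of $\mathcal D_n$. Only finitely many elements of $V$ have the latter property.
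\end{proof}

\section{Subfactors attached to partitions}\label{sec:bimodules}
\subsection{Closed subfactors}
Intertwining is not transitive in general. We begin by isolating a class of subfactors for which intertwining bimodules can be composed.

\begin{definition}
Let $N$ be a $\mathrm{II}_1$ factor. A subfactor $A$ is \emph{closed} if $A^c$ is a factor and $(A^c)^c=A$.

For subfactors $A$ and $B$, let $\bim(A,B)$ be the class of $A$-$B$-bimodules of finite right dimension that embed into a countable multiple of $1_AL^2(N)1_B$.
\end{definition}

Thus $A\prec B$ exactly when $\bim(A,B)$ has a non-zero member. If $X\in\bim(A,B)$ also has finite left dimension, then $\ov X\in\bim(B,A)$. None of these notions changes when $N$ is replaced by a factor having $N$ as a corner.

The next lemma is a variant of the transitivity argument in \cite[Section 3]{vaesbim}.

\begin{lemma}\label{lem:compose}
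Suppose that $B$ is closed and $X\in\bim(A,B)$. Then the $A$-$N$-bimodule $X\otimes_B1_BL^2(N)$ embeds into a multiple of $1_AL^2(N)$. Consequently, $X\otimes_BY\in\bim(A,B_1)$ for every subfactor $B_1$ and every $Y\in\bim(B,B_1)$.
\end{lemma}

\begin{proof}
We may assume that $X=[\psi]$ with $\psi:A\to q\Mat_n(B)q$. Put
\[
\mathcal I:=\{x\in q\Mat_{n,1}(N)1_A\mid\psi(a)x=xa\text{ for all }a\in A\},
\]
and let $z\leq q$ be the join of the left supports of the elements of $\mathcal I$. Then $z$ commutes with $\psi(A)$. Since $\mathcal I$ is stable under left multiplication by $1\otimes B^c$, the projection $z$ also commutes with $1\otimes B^c$. As $B$ is closed, it follows that $z\in\Mat_n(B)$.

Suppose that $z\neq q$. Then $(q-z)X$ is a non-zero sub-bimodule of $X$, so it has a non-zero bounded bimodule map $T$ to $1_AL^2(N)1_B$. Applying $T$ to the columns of $q-z$ gives a non-zero row $\xi\in\Mat_{1,n}(L^2(N))$ satisfying $\xi=\xi(q-z)$ and $a\xi=\xi\psi(a)$ for all $a\in A$. The partial isometry in the polar decomposition of $\xi^*$ belongs to $\mathcal I$ and has left support below $q-z$. This contradicts the definition of $z$.

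Hence $z=q$. The elements of $\mathcal I$ therefore define $A$-$N$-bimodule maps from $1_AL^2(N)$ to $q(\CC^n\otimes L^2(N))=X\otimes_B1_BL^2(N)$ whose ranges span a dense subspace. This proves the first assertion. The second follows by cutting on the right by $1_{B_1}$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $A$ be a closed subfactor of $N$, and let $\mathcal K$ be a non-zero $A$-$N$-bimodule that embeds into a multiple of $1_AL^2(N)$. Let $B$ be a $\mathrm{II}_1$ factor and $X$ an invertible $B$-$A$-bimodule. Then $B$ is equal to its double relative commutant in $\End\big((X\otimes_A\mathcal K)_N\big)$.
\end{lemma}

\begin{proof}
For a $B$-$N$-bimodule $\cH$, let $\mathcal A(\cH)$ be the von Neumann algebra generated by the two actions. The relative commutant of $B$ in $\End(\cH_N)$ is $\mathcal A(\cH)'$. So the double relative commutant consists of the elements of $\mathcal A(\cH)$ that commute with $N$.

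First take $\cH_0:=X\otimes_A1_AL^2(N)$, and write $B=q\Mat_n(A)q$. The relative commutant of $B$ in $q\Mat_n(N)q$ is the factor $(1\otimes A^c)q$, whose own relative commutant is $q\Mat_n((A^c)^c)q=B$. So the conclusion holds for $\cH_0$, and $\mathcal A(\cH_0)$ is a factor.

Now $X\otimes_A\mathcal K$ is a non-zero sub-bimodule of a multiple of $\cH_0$. Hence there is an isomorphism $\mathcal A(\cH_0)\to\mathcal A(X\otimes_A\mathcal K)$ respecting both actions, and the lemma follows.
\end{proof}

\subsection{Standard bimodules}
For the rest of this section, $\Gamma$ is a countable icc group and $M:=\vn(G)$.

\begin{notation}
Put $P_\cP:=\vn(K_\cP)$ and $\ul k:=\{1,\dots,k\}$. For each $k\geq1$, fix an ordered partition $\cP_k$ with $k$ blocks, and put $P_k:=P_{\cP_k}=\vn(\Gamma^k)$. By (V1), $P_\cP$ is unitarily conjugate to $P_{|\cP|}$.

A surjection $\sigma:\ul m\to\ul k$ gives an embedding
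\[
\Delta_\sigma:\Gamma^k\to\Gamma^m,\quad(g_i)_i\mapsto(g_{\sigma(j)})_j,
\]
and hence an embedding $\Delta_\sigma:P_k\to P_m$. We call $[\sigma]:=[\Delta_\sigma]$ a \emph{standard} bimodule. We have $\dim[\sigma]=1$ and $[\sigma]\otimes[\rho]\cong[\sigma\rho]$.
\end{notation}

\begin{lemma}\label{lem:grouplike}
Let $\phi,\phi':\Sigma\to\Gamma^m$ be group morphisms such that every coordinate of $\phi'$ is onto. Let $\chi,\chi'$ be characters of $\Sigma$. Suppose that a non-zero $x\in\vn(\Gamma^m)$ satisfies
\[
\chi(g)u_{\phi(g)}x=\chi'(g)xu_{\phi'(g)}\quad\text{for all }g\in\Sigma.
\]
Then $x$ is a multiple of some $u_c$. Moreover, $\phi=\ad(c)\circ\phi'$ and $\chi=\chi'$.
\end{lemma}

\begin{proof}
The function $c\mapsto|x(c)|$ is square summable and invariant under $c\mapsto\phi(g)c\phi'(g)^{-1}$. So any two points $c,c'$ of its support are fixed by a common finite index subgroup $\Sigma_0$. Then $c^{-1}c'$ commutes with $\phi'(\Sigma_0)$, so each of its coordinates has a finite conjugacy class. Thus $c=c'$, and the rest is immediate.
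\end{proof}

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item For every partition $\cP$, the algebras $P_\cP$ and $\vn(V_\cP)$ are each other's relative commutants in $M$. In particular, $M$ is a factor and $P_\cP$ is closed.
\item The bimodules $[\sigma]$, for surjections $\sigma:\ul m\to\ul k$, are irreducible and pairwise non-isomorphic. The members of $\bim(P_k,P_m)$ are their finite direct sums.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H:=K_{\cP_k}$ and $H':=K_{\cP_m}$.

\textbf{Claim:} Let $g=va$ with $v\in V$ and $a\in K$, and suppose that $H\cap gH'g^{-1}$ has finite index in $H$. Then $a\in H'$, and there is a surjection $\sigma:\ul m\to\ul k$ with $v^{-1}bv=\Delta_\sigma(b)$ for all $b\in H$.

There is a finite index subgroup $\Gamma_0\leq\Gamma$ such that $a^{-1}h_{v^{-1}U}a\in H'$ for all $h\in\Gamma_0$ and $U\in\cP_k$. For $h\neq e$, this map is non-trivial exactly on $v^{-1}U$. So $v^{-1}U$ is a union of blocks of $\cP_m$, which defines $\sigma$. If $x,y$ lie in the same block of $\cP_m$, then $a(y)a(x)^{-1}$ centralises $\Gamma_0$, and so $a(x)=a(y)$. This proves the claim.

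For (1), we may take $\cP=\cP_k$. Let $g=va$ lie in the Fourier support of an element of $P_k'\cap M$. Then $g$ commutes with a finite index subgroup of $H$. By the claim with $m=k$, we have $a\in H$ and $a^{-1}\Delta_\sigma(b)a=b$ on this subgroup. This forces $\sigma=\mathrm{id}$ and $a=e$, so $g\in V_\cP$.

In the other direction, $V_\cP$ has no proper subgroup of finite index. So an element $va$ in the Fourier support of an element of $\vn(V_\cP)'\cap M$ commutes with all of $V_\cP$. By (V2), $v=e$ and $a\in K_\cP$. Since $V_\cP$ is icc and commutes with $K_\cP$, this proves (1).

The first sentence of (2) follows from Lemma \ref{lem:grouplike}. For the second, decompose $\ell^2(G)$ into the bimodules $\ell^2(HgH')$. If $z$ is the projection onto a sub-bimodule of $\ell^2(HgH')$, then its range has right dimension $|HgH'/H'|\cdot\|z\delta_g\|^2$. So if $HgH'/H'$ is infinite, there is no non-zero sub-bimodule of finite dimension. If it is finite, the claim gives $\ell^2(HgH')=\ell^2(vH')\cong[\sigma]$. Every $\sigma$ occurs in this way by (V1), and (2) follows.
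\end{proof}

\subsection{Intermediate subfactors}
We now describe the closed subfactors lying between two of the algebras $P_k$. After passing to commutants, this becomes a Galois correspondence of the kind studied by Choda \cite{choda}.

\begin{proposition}\label{prop:galois}
Let $1\otimes P_1\subseteq B\subseteq\Mat_n(P_m)$ be a subfactor with $B'\cap\Mat_n(P_m)=\CC$. Suppose that $B$ is equal to its double relative commutant in $\Mat_n(M)$.

Then there are a partition $\cR$ coarser than $\cP_m$, a subgroup $Q\leq\mathrm{Sym}(\cR)$, and a projective unitary representation $w$ of $Q$ on $\CC^n$, such that $B$ is the fixed point algebra of the outer action $f\mapsto\ad(w_f)\otimes f$ of $Q$ on $\Mat_n(P_\cR)$.
\end{proposition}

\begin{proof}
Put $\cP:=\cP_m$ and $B^c:=B'\cap\Mat_n(M)$. By Lemma \ref{lem:standard},
\[
1\otimes\vn(V_\cP)\subseteq B^c\subseteq\Mat_n(\vn(V)).
\]

\textbf{Claim:} If $x=\sum_{v\in V}x_v\otimes u_v$ belongs to $B^c$, then so does each $x_v\otimes u_v$.

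Let $\cP'$ be the common refinement of $\cP$ and $v^{-1}\cP$. For $y\in V_{\cP'}$, both $y$ and $vyv^{-1}$ lie in $V_\cP$. Hence $B^c$ contains
\[
u_{vyv^{-1}}\,x\,u_y^*=u_v\cdot u_y(u_v^*x)u_y^*.
\]
The weakly closed convex hull of these elements contains $u_vE(u_v^*x)$, where $E$ is the conditional expectation onto the commutant of $V_{\cP'}$ in $\Mat_n(\vn(V))$. By Lemma \ref{lem:standard}, this commutant is $\Mat_n(\CC)\otimes1$. So $u_vE(u_v^*x)=x_v\otimes u_v$, proving the claim.

Put $C_v:=\{c\in\Mat_n(\CC)\mid c\otimes u_v\in B^c\}$. Since $B'\cap\Mat_n(P_m)=\CC$, we have $C_e=\CC1$. Since $C_v^*C_v\subseteq C_e$, each non-zero $C_v$ is spanned by a unitary $w_v$. Therefore $H:=\{v\mid C_v\neq0\}$ is a subgroup of $V$ containing $V_\cP$, and $v\mapsto\ad(w_v)$ is a group morphism on $H$ that is trivial on $V_\cP$. By the claim, $B^c$ is generated by the unitaries $w_v\otimes u_v$ with $v\in H$.

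Consider the non-empty clopen sets $U$ with $V_U\leq H$. This family contains the blocks of $\cP$, and by (V3) it contains the union of any two members that meet. So its maximal members form a partition $\cR$ coarser than $\cP$. The group $H$ permutes the blocks of $\cR$, with kernel $V_\cR$. Let $Q:=H/V_\cR\leq\mathrm{Sym}(\cR)$.

For $U\in\cR$, the morphism $v\mapsto\ad(w_v)$ has non-trivial kernel on the simple group $V_U$. So it is trivial on $V_\cR$ and factors through $Q$. In particular, $B^c$ contains $1\otimes\vn(V_\cR)$, whose relative commutant is $\Mat_n(P_\cR)$. Hence $B=(B^c)^c$ is the stated fixed point algebra. The action is outer by Lemma \ref{lem:grouplike}.
\end{proof}

\section{Isomorphisms between the factors}\label{sec:iso}
In this section, $\Gamma$ and $\wt\Gamma$ are finitely generated icc groups. We assume that $M=\vn(G)$ and $\wt M=\vn(\wt G)$ are corners $pNp$ and $\wt pN\wt p$ of a $\mathrm{II}_1$ factor $N$. All the $P_k$ and $\wt P_k$ are closed subfactors of $N$, so Lemma \ref{lem:compose} lets us compose bimodules between them.

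\subsection{Matching the subfactors}
\begin{lemma}\label{lem:intertwine}
For every $k$, there is $m$ such that $P_k\prec\wt P_m$. The same holds with $\Gamma$ and $\wt\Gamma$ exchanged.
\end{lemma}

\begin{proof}
After enlarging $N$, we may assume that $N=\Mat_d(\wt M)$ and $\wt p=e_{11}$. Let $\ell$ be the function of Lemma \ref{lem:length} for $\wt G$. By Schoenberg's theorem, for $t>0$ the formula
\[
\Phi_t(c\otimes u_{\wt g}):=\exp(-t\ell(\wt g))\,c\otimes u_{\wt g}
\]
defines a unital, trace preserving, completely positive map on $N$. As $t\to0$, these maps converge to the identity pointwise in $\|\cdot\|_2$.

The functions $\varphi_t(g):=\tau(\Phi_t(u_g)u_g^*)$ are positive definite on $G$ and converge pointwise to $\tau(p)$. Applying Theorem \ref{thm:relT} to their normalisations, we find $t>0$ such that $\varphi_t(a)\geq\tau(p)/2$ for all $a\in K_{\cP_k}$.

Choose $n$ with $\exp(-tn)\leq\frac14$, and let $\Pi$ be the projection of $L^2(N)$ onto $\Mat_d(\CC)\otimes\ell^2(B_n\wt K_{\mathcal D_n})$. Then $\varphi_t(a)\leq\|\Pi u_a\|_2^2+\tau(p)/4$, so $\|\Pi u_a\|_2^2\geq\tau(p)/4$ for all $a\in K_{\cP_k}$. Now $\|\Pi u_a\|_2^2$ is bounded by a fixed finite sum of terms $\|E_{\wt P_{\mathcal D_n}}(x^*u_ay)\|_2^2$. Theorem \ref{thm:popa} gives $P_k\prec\wt P_{\mathcal D_n}$, so we can take $m=2^n$.
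\end{proof}

\begin{proposition}\label{prop:match}
For all sufficiently large $k$, there is an invertible bimodule $Z_k\in\bim(P_k,\wt P_k)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:intertwine} and composition with standard bimodules, $P_5\prec\wt P_k$ for all large $k$. Fix such a $k$, and choose non-zero bimodules
\[
X\in\bim(P_1,\wt P_k),\qquad Y\in\bim(\wt P_k,P_m)
\]
for some $m$. There is only one surjection $\ul m\to\ul1$. So by Lemmas \ref{lem:compose} and \ref{lem:standard},
\[
X\otimes Y\cong\CC^n\otimes L^2(P_m)\tag{$*$}
\]
for some $n$, where $P_1$ acts through its inclusion in $P_m$. In particular, $\End(Y)\subseteq\End(X\otimes Y)$ is finite dimensional. We may therefore assume that $Y$ is irreducible.

Let $B$ be the commutant of the right action on $X$. Then $B$ contains $P_1$, and $X$ is an invertible $B$-$\wt P_k$-bimodule. Through $(*)$, we obtain inclusions $1\otimes P_1\subseteq B\subseteq\Mat_n(P_m)$, and $B'\cap\Mat_n(P_m)\cong\End(Y)=\CC$.

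By Lemma \ref{lem:compose}, the bimodule $\mathcal K:=Y\otimes_{P_m}pL^2(N)$ embeds into a multiple of $\wt pL^2(N)$. Moreover, $X\otimes\mathcal K\cong\CC^n\otimes pL^2(N)$. By Lemma \ref{lem:transport}, $B$ is equal to its double relative commutant in $\Mat_n(M)$. So Proposition \ref{prop:galois} gives $B=\Mat_n(P_\cR)^Q$.

Consider the $\wt P_k$-$P_\cR$-bimodule
\[
Y_0:=\ov X\otimes_B(\CC^n\otimes L^2(P_\cR)).
\]
By $(*)$ it embeds into $Y$, and it has finite left and right dimension. Put $r:=|\cR|$. Conjugating by an element of $V$, we identify $P_\cR$ with $P_r$ and $Q$ with a subgroup of $S_r$. Then $Y_0\in\bim(\wt P_k,P_r)$ and $\ov Y_0\in\bim(P_r,\wt P_k)$. Since $P_5\prec\wt P_k$, the class $\bim(P_5,P_r)$ has a non-zero member, and so $r\geq5$.

\textbf{Claim:} The group $Q$ is trivial.

By \eqref{eq:fixed}, we have $\ov Y_0\otimes Y_0\cong\bigoplus_{f\in Q}[f]$ and $\End(Y_0\otimes\ov Y_0)\cong\CC[Q]$. For $\sigma\in S_r$, put
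\[
T_\sigma:=Y_0\otimes[\sigma]\otimes\ov Y_0\in\bim(\wt P_k,\wt P_k).
\]
Its dimension is $|Q|$, so by Lemma \ref{lem:standard} it is a sum of $|Q|$ irreducible bimodules. Thus $\dim_\CC\End(T_\sigma)\geq|Q|$, and equality implies that $\End(T_\sigma)$ is commutative. On the other hand, Frobenius reciprocity gives
\[
\dim_\CC\End(T_\sigma)=\dim_\CC\Hom\big(\ov Y_0\otimes Y_0\otimes[\sigma],\ [\sigma]\otimes\ov Y_0\otimes Y_0\big)=|Q\sigma\cap\sigma Q|\leq|Q|.
\]
Hence $Q\sigma=\sigma Q$ for all $\sigma$, and $\CC[Q]\cong\End(T_{\mathrm{id}})$ is commutative. So $Q$ is an abelian normal subgroup of $S_r$. As $r\geq5$, it is trivial.

By the claim, $Y_0$ is invertible. Conjugating by $Y_0$ matches the $r!$ irreducible members of $\bim(P_r,P_r)$ with the $k!$ irreducible members of $\bim(\wt P_k,\wt P_k)$. Thus $r=k$, and we take $Z_k:=\ov Y_0$.
\end{proof}

Fix $k_0\geq7$ such that $Z_k$ exists for all $k\geq k_0$. From now on, all indices $k,m,l$ are at least $k_0$. Our next task is to make the $Z_k$ compatible with the standard bimodules.

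\begin{definition}
A surjection $\sigma:\ul m\to\ul k$ is \emph{admissible} if the subgroup of $S_k$ preserving the function $i\mapsto|\sigma^{-1}(i)|$ has trivial centraliser in $S_k$.
\end{definition}

This holds if all fibres have the same size. It also holds if the size is constant on a set $T$ and constant on its complement, where $|T|\neq2$ and $k-|T|\geq3$. In particular, every surjection $\ul{k+1}\to\ul k$ is admissible.

\begin{lemma}\label{lem:natural}
The number $t:=\dim Z_k$ does not depend on $k$. Moreover, the $Z_k$ can be chosen so that
\[
[\sigma]\otimes Z_m\cong Z_k\otimes[\sigma]\quad\text{for every admissible }\sigma:\ul m\to\ul k.
\]
\end{lemma}

\begin{proof}
For any surjection $\sigma:\ul m\to\ul k$, the bimodule $\ov Z_k\otimes[\sigma]\otimes Z_m$ is an irreducible member of $\bim(\wt P_k,\wt P_m)$. So there is a unique surjection $\sigma'$ with $[\sigma]\otimes Z_m\cong Z_k\otimes[\sigma']$. Taking dimensions proves the first assertion.

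The map $\sigma\mapsto\sigma'$ is injective and respects composition, so it restricts to an automorphism of $S_k$. This automorphism is inner because $k\geq7$. After tensoring each $Z_k$ with a permutation, we may therefore assume that $\pi'=\pi$ for every permutation $\pi$.

Then $\sigma$ and $\sigma'$ have the same stabiliser in $S_m$, and hence the same fibres. So $\sigma'=\kappa\sigma$ for some $\kappa\in S_k$. If $\pi\in S_k$ preserves the sizes of the fibres, then $\pi\sigma=\sigma\hat\pi$ for some $\hat\pi\in S_m$. It follows that
\[
\pi\kappa\sigma=\pi\sigma'=\sigma'\hat\pi=\kappa\pi\sigma,
\]
so $\kappa$ commutes with $\pi$. If $\sigma$ is admissible, this gives $\kappa=\mathrm{id}$.
\end{proof}

\subsection{Recovering the group}
We will show that $t=1$ and that the $Z_k$ come from a group isomorphism. This statement is symmetric in $\Gamma$ and $\wt\Gamma$, so after exchanging them and replacing $Z_k$ by $\ov Z_k$, we may assume that $t\leq1$. Then $Z_k=[\theta_k]$ for an isomorphism
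\[
\theta_k:P_k\to q_k\wt P_kq_k,\qquad\tau(q_k)=t,
\]
which we are free to conjugate by a unitary of $\wt P_k$. Here traces and $\|\cdot\|_2$ are those of $\wt P_k$. For admissible $\sigma:\ul m\to\ul k$, Lemma \ref{lem:natural} says that
\begin{equation}\label{eq:natural}
\theta_m\circ\Delta_\sigma\ \text{ and }\ \Delta_\sigma\circ\theta_k\ \text{ are unitarily conjugate in }\wt P_m.
\end{equation}
We first show that $\theta_m$ almost respects the tensor factors.

\begin{lemma}\label{lem:local}
Let $T\subseteq\ul m$ be non-empty with $|T|\neq2$ and $m-|T|\geq3$. For every $\varepsilon>0$, there is a finite set $E\subseteq\wt\Gamma^{\ul m\setminus T}$ such that $\theta_m(u_g)$ lies within distance $\varepsilon$ of $\ell^2(\wt\Gamma^T\times E)$ for all $g\in\Gamma^T$.
\end{lemma}

\begin{proof}
Put $A:=\vn(\Gamma^T)\subseteq P_m$ and $\wt A:=\vn(\wt\Gamma^T)\subseteq\wt P_m$. Let $s_1,\dots,s_d$ generate $\wt\Gamma$. Choose a surjection $\rho:\ul l\to\ul m$ whose fibres have one point over $T$, and $d+1$ points elsewhere. It is admissible.

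The algebra $\Delta_\rho(A)$ is a tensor factor of $P_l$. So $L^2(P_l)$ is a multiple of the trivial $A$-$A$-bimodule, and each of its non-zero sub-bimodules has a non-zero $A$-central vector. By \eqref{eq:natural}, the same is true of
\[
\cH:=\Delta_\rho(q_m)L^2(\wt P_l)\Delta_\rho(q_m),
\]
where $A$ acts through $\Delta_\rho\circ\theta_m$.

Let $c\in\wt\Gamma^l$ be equal to $e$ over $T$, and to $(e,s_1,\dots,s_d)$ on each of the other fibres. Since $\wt\Gamma$ has trivial centre, $\Delta_\rho(h)c=c\Delta_\rho(h')$ holds exactly when $h=h'\in\wt\Gamma^T$. So the double coset of $c$ spans a $\wt P_m$-$\wt P_m$-sub-bimodule of $L^2(\wt P_l)$ isomorphic to $L^2(\wt P_m)\otimes_{\wt A}L^2(\wt P_m)$. Hence
\[
q_mL^2(\wt P_m)\otimes_{\wt A}L^2(\wt P_m)q_m
\]
is a non-zero sub-bimodule of $\cH$, and it has a non-zero $\theta_m(A)$-central vector.

By Theorem \ref{thm:popa}, $\theta_m(A)\prec\wt A$ inside $\wt P_m$. The relative commutant of $\theta_m(A)$ is the factor $\theta_m(\vn(\Gamma^{\ul m\setminus T}))$, so Lemma \ref{lem:vaes} applies.
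\end{proof}

\begin{lemma}\label{lem:height}
For every $k\geq k_0$, we have $\inf_{g\in\Gamma^k}h(\theta_k(u_g))>0$.
\end{lemma}

\begin{proof}
Define $\sigma:\ul{2k}\to\ul k$ by $\sigma(i)=\sigma(k+i)=i$. Then $\Delta:=\Delta_\sigma$ is the comultiplication $u_g\mapsto u_g\otimes u_g$. By \eqref{eq:natural}, we may choose $\theta_{2k}$ so that $\theta_{2k}\circ\Delta=\Delta\circ\theta_k$. For $g\in\Gamma^k$, put
\[
x:=\theta_k(u_g),\qquad y:=\theta_{2k}(u_g\otimes1),\qquad z:=\theta_{2k}(1\otimes u_g).
\]
Then $yz=\Delta(x)$ and $\|\Delta(x)\|_2^2=t$.

Write $\Sigma:=\wt\Gamma^k$. By Lemma \ref{lem:local}, there are non-empty finite sets $E,E'\subseteq\Sigma$, independent of $g$, with the following property. If $y'$ is the truncation of $y$ to $\Sigma\times E$ and $z'$ is the truncation of $z$ to $E'\times\Sigma$, then
\[
\|y-y'\|_2\leq\frac{\sqrt t}4,\qquad\|z-z'\|_2\leq\frac{\sqrt t}{4|E|}.
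\]
Since $\|y'\|\leq|E|$ and $\|z\|\leq1$, we get $\|yz-y'z'\|_2\leq\sqrt t/2$. Therefore
\[
\frac t2\leq|\langle y'z',\Delta(x)\rangle|\leq\sum_{a\in E}\sum_{b\in E'}\sum_{s\in\Sigma}|y(sb^{-1},a)|\,|z(b,a^{-1}s)|\,|x(s)|\leq|E|\,|E'|\,h(x),
\]
where the last step is the Cauchy--Schwarz inequality in $s$.
\end{proof}

\begin{proposition}\label{prop:group}
We have $t=1$, and there is a group isomorphism $\gamma:\Gamma\to\wt\Gamma$ such that, for every $k\geq k_0$, the map $\theta_k$ is unitarily conjugate to $u_g\mapsto u_{\gamma^{\times k}(g)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:height} and Theorem \ref{thm:height}, we have $t=1$. Moreover, we may assume that
\[
\theta_k(u_g)=\chi_k(g)u_{\delta_k(g)}
\]
for a character $\chi_k$ of $\Gamma^k$ and an isomorphism $\delta_k:\Gamma^k\to\wt\Gamma^k$.

Apply Lemma \ref{lem:local} with $T=\{i\}$ and $\varepsilon=\frac12$. It shows that the image under $\delta_k$ of the $i$th factor has finite projection to $\wt\Gamma^{\ul k\setminus\{i\}}$. This projection is a finite normal subgroup of an icc group, so it is trivial. Thus $\delta_k$ maps each factor into the corresponding factor, and so it is a product of isomorphisms $\gamma_{k,i}:\Gamma\to\wt\Gamma$. Let $\chi_{k,i}$ be the restriction of $\chi_k$ to the $i$th factor.

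Let $\sigma:\ul{k+1}\to\ul k$ be any surjection. By \eqref{eq:natural} and Lemma \ref{lem:grouplike}, the isomorphisms $\gamma_{k+1,j}$ and $\gamma_{k,\sigma(j)}$ agree up to an inner automorphism, and
\[
\chi_{k,i}=\prod_{j\in\sigma^{-1}(i)}\chi_{k+1,j}.
\]
Given any $i$ and $j$, we can choose $\sigma$ with $\sigma^{-1}(i)=\{j\}$. Hence all the $\gamma_{k,i}$ agree with one isomorphism $\gamma$ up to inner automorphisms, and all the $\chi_{k,i}$ equal one character $\chi$. The fibre with two points gives $\chi=\chi^2$, so $\chi$ is trivial.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:A}]
If the two factors are stably isomorphic, then Proposition \ref{prop:group} gives $\Gamma\cong\wt\Gamma$. Conversely, an isomorphism $\gamma:\Gamma\to\wt\Gamma$ induces the isomorphism $av\mapsto(\gamma\circ a)v$ from $G$ to $\wt G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
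Identify $M$ with $N:=\wt M$ through $\theta$, and let $\gamma$ be given by Proposition \ref{prop:group}. For $k\geq k_0$, consider two left actions of $P_k$ on $L^2(N)$: one through $\gamma^{\times k}$, and one through $\theta$. The first gives the $P_k$-$N$-bimodule $Z_k\otimes_{\wt P_k}L^2(N)$. By Lemma \ref{lem:compose}, it embeds into a multiple of the second.

The endomorphism algebra of this multiple is the factor $B(\ell^2)\mathbin{\ov\otimes}P_k^c$, whose trace measures right dimension. Both bimodules have right dimension $1$, so they are isomorphic. This gives the required unitary $w$ for the partition $\cP_k$.

Now let $\cP$ be any partition. After refining it, we may assume that it has $k\geq k_0$ blocks. Choose $v\in V$ with $v\cP=\cP_k$. Then the unitary $u_v^*w\,\theta(u_v)$ works for $\cP$.

Finally, suppose that $\gamma'$ has the same property as $\gamma$. Taking $\cP=\cP_1$, we see that the automorphism of $\wt P_1$ induced by $\gamma'\gamma^{-1}$ is implemented by a unitary of $\wt M$. So its bimodule belongs to $\bim(\wt P_1,\wt P_1)$, and it is trivial by Lemma \ref{lem:standard}. By Lemma \ref{lem:grouplike}, $\gamma'\gamma^{-1}$ is inner.
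\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For (1), the group $H*\ZZ$ is finitely generated and icc. It determines $H$ by the uniqueness of Grushko decompositions, so Theorem \ref{thm:A} applies. The statement about type $\mathrm F_n$ follows from \cite{wwzz}.

For (2), the uniqueness in Theorem \ref{thm:B} shows that $\theta\mapsto\gamma$ defines a group morphism $\Out(\vn(G))\to\Out(\Gamma)$. A section is given by sending $\gamma$ to the automorphism induced by $av\mapsto(\gamma\circ a)v$. This is well defined on outer classes because constant maps commute with $V$.
\end{proof}

\section{Automorphisms of unrestricted wreath products}\label{sec:wreath}
Let $\Gamma$ be any non-trivial group, and let $\QQ_2$ be the set of dyadic rationals in $[0,1)$, with its usual transitive action of $V$. The group $A_5$ of \cite{dnl} consists of the support-preserving automorphisms of $\prod_{\QQ_2}\Gamma\rtimes V$ that fix $\oplus_{\QQ_2}\Gamma$ and $V$ pointwise. The following proposition shows that it is trivial, which completes the description of the automorphism group given there.

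\begin{proposition}
An automorphism $\theta$ of $\prod_{\QQ_2}\Gamma\rtimes V$ that fixes $\oplus_{\QQ_2}\Gamma$ and $V$ pointwise is the identity.
\end{proposition}

\begin{proof}
For $a\in\prod_{\QQ_2}\Gamma$, the elements $a$ and $\theta(a)$ act in the same way on the normal subgroup $\oplus_{\QQ_2}\Gamma$. So $\eta(a):=a^{-1}\theta(a)$ lies in the centraliser of this subgroup, which is $\prod_{\QQ_2}Z\Gamma$. It follows that $\eta$ is a $V$-equivariant group morphism that is trivial on $\oplus_{\QQ_2}\Gamma$.

Choose $v$ in Thompson's group $F\leq V$ with $v(x)<x$ for all $0<x<1$. Then $v$ fixes $0$, and its other orbits in $\QQ_2$ are infinite. Suppose that $a(0)=e$. Working along each infinite orbit, we can construct $b\in\prod_{\QQ_2}\Gamma$ with $b(v^{-1}x)=a(x)b(x)$ for all $x$. Then $a=vbv^{-1}b^{-1}$, and so
\[
\eta(a)(0)=\eta(b)(v^{-1}0)\cdot\eta(b)(0)^{-1}=e.
\]
Since $\eta$ is trivial on maps supported at $0$, we get $\eta(a)(0)=e$ for every $a$. By equivariance and transitivity, $\eta$ is trivial.
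\end{proof}

\end{document}
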